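\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Shuffling Criterion for Weighted Centrally Symmetric Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai (\texttt{arXiv:1906.03759}) proved that shuffling the dents of a doubly-dented hexagon multiplies its number of centrally symmetric tilings by a factor that does not depend on the barriers, and that this factor is the square root of the corresponding factor for all tilings. We determine all positive lozenge weights for which the first statement holds, and we compute the factor. These are the weights whose boundary vectors lie on a rational normal scroll, with opposite positions on a common ruling. Apart from extreme shapes of the hexagon, we also determine when both statements hold: the scroll has to be replaced by a rational normal curve. As applications we obtain product formulas for weights built from an arbitrary odd increasing sequence, for theta function weights, and for a family of unweighted regions in which the shuffling theorem holds but the square root identity fails.
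\end{abstract}

\maketitle

\section{Introduction}

The lozenge tilings of a centrally symmetric hexagon are counted by MacMahon's product formula \cite{Mac}. A second product formula, due to Cohn, Larsen and Propp \cite{CLP}, concerns a trapezoid of height $n$ from whose base $n$ up-pointing unit triangles (\emph{dents}) have been removed. If $S$ is the set of their positions, there are $\Delta(S)/\Delta([n])$ tilings, where $[n]=\{1,\dots,n\}$ and $\Delta(S)=\prod_{s<s'\in S}(s'-s)$. Lai and Rohatgi \cite{LR} studied hexagons with dents of both orientations along a horizontal line. The tiling number is no longer a product, but it changes by a simple product when the dents are shuffled. Lai \cite{Lai} found the analogue for centrally symmetric tilings, which we now recall.

Fix $1\le n\le N$ and consider the hexagon with sides $N-n,n,n,N-n,n,n$, clockwise from the top. Its horizontal diagonal, the \emph{axis}, consists of $N$ unit segments. We call them \emph{sites}, label them $1,\dots,N$, and put $\ov s=N+1-s$. For $U\subseteq[N]$, remove the up-pointing unit triangles based at the sites of $U$ and the down-pointing ones based at the sites of $\ov U$. On a set $B=\ov B$ of sites disjoint from $U\cup\ov U$ place \emph{barriers}, which no lozenge may cross. Call the resulting region $H(U;B)$. The pair $(U;B)$ is \emph{admissible} if this region has a centrally symmetric tiling. A set $U'$ is a \emph{shuffle} of $U$ if it arises by replacing some elements $u\in U\setminus\ov U$ by $\ov u$. Write $\M(U;B)$ and $\M_c(U;B)$ for the numbers of all tilings and of centrally symmetric tilings of $H(U;B)$.

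\begin{thm}[Lai {\cite[Theorem 1.2]{Lai}}]\label{lai}
If $(U;B)$ is admissible and $U'$ is a shuffle of $U$, then
\[
\frac{\M_c(U;B)}{\M_c(U';B)}=\sqrt{\frac{\M(U;B)}{\M(U';B)}}=\frac{\Delta(U)}{\Delta(U')}.
\]
\end{thm}

The first equality settled a conjecture of Ciucu \cite{Ciu}; we call it the \emph{square root identity}. Byun \cite{Byun} gave a short proof of Theorem \ref{lai} by summing over the lozenges that cross the axis, an idea that Fulmek \cite{Ful} found independently for the theorem of Lai and Rohatgi. The latter theorem has $q$-analogues \cite{LR,Byun}, whereas the centrally symmetric statement in \cite{Byun} is unweighted. More recently, weighted shuffling theorems have been proved for hexagons with intrusions by Byun and Lai \cite{BL}, and for hexagons with holes on three lines by Lai \cite{Snow}. They use the weights $(q^m+q^{-m})/2$ and $(Xq^m+Yq^{-m})/2$, where $m$ is a horizontal coordinate. Each of these results verifies the phenomenon for a particular weight, and we know of no converse to any of them. In this paper we allow arbitrary positive weights and give necessary and sufficient conditions.

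The lattice line $k$ steps above the axis meets the hexagon in $N-k$ unit segments. For $0\le k<n$, give a weight $w_k(s)>0$ to the vertical lozenge that crosses the $s$-th of them, subject to $w_0(s)=w_0(\ov s)$. Extend the weights to the lower half by central symmetry, and give all other lozenges weight $1$. (Remark \ref{gauge} shows that this last restriction costs nothing.) The weight of a tiling is the product of the weights of its lozenges. From now on $\M(U;B)$ is the sum of the weights of all tilings. Similarly, $\M_c(U;B)$ is the sum of the square roots of the weights of the centrally symmetric tilings, so that two opposite lozenges contribute one factor.

When $N$ is odd there is a central site. If it is free, the parity of $n-|U|$ decides whether it is crossed by a lozenge in all centrally symmetric tilings or in none. So nothing is lost for $\M_c$ if we \emph{freeze} this site: we fix either a barrier or two dents there, and no longer record it in $U$ or $B$. Let $I$ be the set of non-central sites. It is a union of $L=\lfloor N/2\rfloor$ \emph{pairs} $\{s,\ov s\}$. Put $r=n-1$ if there are dents at the center and $r=n$ otherwise, and assume $r\le 2L$.

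Our criteria are stated in terms of the functions
\begin{equation}\label{phi}
\varphi_1(s)=1,\qquad \varphi_{j+1}(s)=\sum_{s>s_1>\dots>s_j\ge1}w_1(s_1)w_2(s_2)\cdots w_j(s_j)\qquad(1\le j<n).
\end{equation}
Let $V$ consist of the restrictions to $I$ of the linear combinations of $\varphi_1,\dots,\varphi_n$. If there are dents at the center, we take only the combinations that vanish there. Then $\dim V=r$. For a function $\zeta$, let $\Pol_d(\zeta)$ be the span of $1,\zeta,\dots,\zeta^{d-1}$. All functions on sites are real, and we write $\zeta_s$ or $\zeta(s)$ for their values.

\begin{thm}[Shuffling Criterion]\label{main}
For positive weights the following are equivalent.
\begin{enumerate}
\item[(a)] For every $U\subseteq I$ and every shuffle $U'$ of $U$, the ratio $\M_c(U;B)/\M_c(U';B)$ is the same for all $B$ such that $(U;B)$ is admissible.
\item[(b)] The same holds for the sets $U$ with $U\cap\ov U=\emptyset$ and $|U|\le4$.
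\item[(c)] There are functions $f,g,\zeta$ on $I$, with $\zeta_{\ov s}=\zeta_s$ for all $s$, such that
\[V=f\,\Pol_{\lceil r/2\rceil}(\zeta)+g\,\Pol_{\lfloor r/2\rfloor}(\zeta).\]
\end{enumerate}
When they hold,
\begin{equation}\label{ratio}
\frac{\M_c(U;B)}{\M_c(U';B)}=\left|\frac{D(U)}{D(U')}\right|,
\end{equation}
where $D(U)$ is the determinant of the values on $U$ of the functions $f\zeta^i$ $(0\le i<\lceil |U|/2\rceil)$ and $g\zeta^i$ $(0\le i<\lfloor |U|/2\rfloor)$.
\end{thm}

A basis of $V$ maps each site to a point of projective space. Condition (c) says that these points lie on a rational normal scroll, with $s$ and $\ov s$ on the same ruling. Lai's case is $f=1$, $g=x$, $\zeta=x^2$ with $x_s=s-(N+1)/2$, and then the points lie on a rational normal curve. Our second theorem shows that this special position is what the square root identity detects. Put $\Delta_z(S)=\prod_{s<s'\in S}(z_{s'}-z_s)$.

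\begin{thm}[Square Root Criterion]\label{root}
Assume $4\le r\le 2L-4$. For positive weights the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \textup{(a)} of Theorem \ref{main} holds, and so does the square root identity for all admissible $(U;B)$ and all shuffles $U'$ of $U$.
\item[(b)] $V=c\,\Pol_r(z)$ for some functions $c,z$ on $I$ with $z_{\ov s}=-z_s$ for all $s$.
\end{enumerate}
When they hold, the ratio \eqref{ratio} equals $\bigl|\Delta_z(U)\prod_{u\in U}c_u\bigr|\big/\bigl|\Delta_z(U')\prod_{u\in U'}c_u\bigr|$.
\end{thm}

The main work lies in proving necessity. We do not classify weights that may vanish or change sign.

Section 2 contains explicit examples, the first of which includes Theorem \ref{lai}. Section 3 expresses the generating functions through minors and gives two tests for equivalence of vector families. Theorems \ref{main} and \ref{root} are proved in Sections 4 and 5.

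\section{Three families of product formulas}

The proofs in this section use only Lemmas \ref{det} and \ref{neville} and the sums \eqref{sums}, so the central site need not be frozen. There $Z(S)$ denotes the generating function of the upper trapezoid with dents at $S$. In all three statements $U'$ is a shuffle of $U$, both $(U;B)$ and $(U';B)$ are admissible, and $w_0$ is arbitrary unless specified.

The weights of the first family are a specialization of the multivariate weights $x_i-y_j$ of Morales, Pak and Panova \cite{MPP}.

\begin{cor}\label{newton}
Let $z_1<\dots<z_N$ satisfy $z_{\ov s}=-z_s$, and let $w_k(s)=z_{s+k}-z_s$ for $k\ge1$. Then
\[
\frac{\M_c(U;B)}{\M_c(U';B)}=\sqrt{\frac{\M(U;B)}{\M(U';B)}}=\frac{\Delta_z(U)}{\Delta_z(U')}.
\]
\end{cor}

\begin{proof}
Lemma \ref{neville} with $\psi_j=z^{j-1}$ gives $Z(S)=\Delta_z(S)$. Hence
\[
Z(U\cup X)\,Z(U\cup\ov X)=\Delta_z(U)^2\,\Delta_z(X)^2\prod_{u\in U,\ x\in X}|z_u^2-z_x^2|.
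\]
The last product is unchanged by shuffles. Insert this identity, and its square root when $X=\ov X$, into \eqref{sums}.
\end{proof}

A factor of $w_k(s)$ that depends only on $k\ge1$ multiplies all tilings by the same constant. Thus $z_s=s-(N+1)/2$ and $w_0=1$ give Theorem \ref{lai}. The choice $z_s=q^{2s-N-1}-q^{N+1-2s}$, $q>1$, gives its analogue for the weight $(q^m+q^{-m})/2$.

The second family is modeled on Fock's dimer weights \cite{Fock,BdT}. Let $\vartheta_1,\vartheta_4$ be Jacobi's theta functions with a nome in $(0,1)$, normalized as in \cite{WW}. Then $\vartheta_1$ is positive on $(0,\pi)$, and $\vartheta_4$ is positive and $\pi$-periodic on $\R$.

\begin{cor}\label{theta}
Let $N$ be even, $t\in\R$, and $0<z_1<\dots<z_N<\pi$ with $z_{\ov s}=\pi-z_s$. Put $T_0(s)=1$, and for $k\ge1$ put $T_k(s)=\vartheta_4(t+z_s+\dots+z_{s+k-1})$ and
\[
w_k(s)=\frac{\vartheta_1(z_{s+k}-z_s)}{\vartheta_1(z_s)\,\vartheta_1(z_{s+k})}\cdot\frac{T_{k+1}(s)\,T_{k-1}(s+1)}{T_k(s)\,T_k(s+1)}.
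\]
Then $\M_c(U;B)/\M_c(U';B)=\Theta(U)/\Theta(U')$, where
\[
\Theta(U)=\frac{\vartheta_4\bigl(t+\sum_{u\in U}z_u\bigr)}{\prod_{u\in U}\vartheta_4(t+z_u)}\prod_{u<u'\in U}\vartheta_1(z_{u'}-z_u).
\]
\end{cor}

\begin{proof}
Let $\psi_j$ be the $(j-1)$-st derivative of $\psi_1(\xi)=\vartheta_4(t+\xi)/\vartheta_1(\xi)$. We use the confluent form of Frobenius' determinant,
\[
\det\bigl(\psi_j(\xi_i)\bigr)_{i,j\le k}=C_k\,\frac{\vartheta_4(t+\xi_1+\dots+\xi_k)\prod_{i<j}\vartheta_1(\xi_j-\xi_i)}{\prod_i\vartheta_1(\xi_i)^k}.
\]
To verify it, note that in each variable both sides have the multipliers $-1$ and $e^{-2it}$. Their quotient is therefore elliptic. It has at most one simple pole per period parallelogram, so it is constant. The $\psi_j$ have poles of different orders at $0$, so $C_k\ne0$, and we rescale the $\psi_j$ to make every $C_k=1$.

Lemma \ref{neville} now yields the stated weights and $Z(S)=\Theta(S)\prod_{s\in S}\vartheta_1(z_s)^{1-n}$. If $X=\ov X$, then $\sum_{x\in X}z_x$ is a multiple of $\pi$. Moreover $\vartheta_1(z_u)$ and $\prod_{x\in X}|\vartheta_1(z_u-z_x)|$ are unchanged by $u\mapsto\ov u$. So $Z(U\cup X)/\Theta(U)$ is unchanged by shuffles, and \eqref{sums} finishes the proof.
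\end{proof}

The third family is unweighted. For $2\le n<N$, take the hexagon with sides $N-n-1$, $n+1$, $n+1$, $N-n-1$, $n+1$, $n+1$. Remove the leftmost up-pointing unit triangle of the second row from the top, together with its image under the central symmetry. Place dents and barriers on the axis as before.

\begin{cor}\label{notch}
For these notched hexagons, with all weights equal to $1$,
\[
\frac{\M_c(U;B)}{\M_c(U';B)}=\frac{\kappa(U)\,\Delta(U)}{\kappa(U')\,\Delta(U')},\qquad\text{where}\quad \kappa(U)=\frac{n(N-n)}2+\sum_{u\in U}\Bigl(u-\frac{N+1}2\Bigr).
\]
If $\kappa(U)\ne\kappa(U')$ and $0<n-|U|<N-|U\cup\ov U\cup B|$, then the square root identity fails.
\end{cor}

\begin{proof}
Exactly one vertical lozenge crosses the line $n-1$ steps above the axis. If it is at position $s$, the top two rows can be completed in $s-1$ ways. So the upper half acts as a trapezoid of height $n$ with $w_{n-1}(s)=s-1$ and all other weights $1$. Then $\varphi_j(s)=\binom{s-1}{j-1}$ for $j<n$, and $\varphi_n(s)=\binom{s-1}{n}$. Lemma \ref{det} gives
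\[
Z(S)=\frac{\Delta(S)}{n\,\Delta([n])}\Bigl(\sum_{s\in S}s-\binom{n+1}2\Bigr).
\]
For $S=U\cup X$ the last factor is $\kappa(U)+\sigma(X)$, where $\sigma(X)=\sum_{x\in X}(x-\frac{N+1}2)=-\sigma(\ov X)$. It vanishes neither for $U$ nor for $U'$ when $X=\ov X$, by admissibility. The computation in Corollary \ref{newton} now gives the ratio. It also gives $\M/\M_c^2=\alpha-\beta/\kappa(U)^2$, where $\alpha$ and $\beta$ are unchanged by shuffles. Here $\beta>0$ as soon as some $X$ in \eqref{sums} has $\sigma(X)\neq0$, which the stated inequalities guarantee. Since $\kappa(U),\kappa(U')>0$, the last claim follows.
\end{proof}

For example, take $N=6$, $n=3$ and $B=\emptyset$. The sets $U=\{2\}$ and $U'=\{5\}$ have $\M_c=11$ and $22$, but $\M=121$ and $580$. With $w_{n-1}(s)=s$ in place of $s-1$, all weights are positive and the same proof applies with $\kappa+n$ in place of $\kappa$. Hence the weights of Theorem \ref{root} form a strictly smaller class than those of Theorem \ref{main}.

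\begin{rmk}
Let $N$ be even, and take for $\psi_1,\psi_2,\dots$ the functions $1,y,\zeta,y\zeta,\zeta^2,\dots$. The positivity hypothesis of Lemma \ref{neville} is an open condition, and it holds at $y=x$, $\zeta=x^2$, where $x_s=s-(N+1)/2$. So the $N$ values of $y$ and the $N/2$ values of $\zeta$ can be perturbed independently, and every small perturbation gives positive weights satisfying Theorem \ref{main}.
\end{rmk}

\section{Minors and other preliminary results}

For an $n$-subset $S\subseteq[N]$, let $Z(S)$ be the generating function of the upper half of the hexagon with dents at $S$. As in \cite{Byun,Ful}, we classify the tilings of $H(U;B)$ by the set $X$ of sites crossed by lozenges. After a rotation, the lower half has its dents at $U\cup\ov X$. With $\omega(X)=\prod_{x\in X}w_0(x)$ we get
\begin{equation}\label{sums}
\M(U;B)=\sum_X\omega(X)Z(U\cup X)Z(U\cup\ov X),\qquad \M_c(U;B)=\sum_{X=\ov X}\omega(X)^{1/2}Z(U\cup X),
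\end{equation}
where $X$ runs over the $(n-|U|)$-subsets of $[N]\setminus(U\cup\ov U\cup B)$.

The next two lemmas are standard. The second is a form of Neville elimination \cite{GP}.

\begin{lem}\label{det}
For arbitrary weights and $S=\{s_1<\dots<s_n\}$ we have $Z(S)=\det(\varphi_j(s_i))$. For positive weights, $Z(S)>0$.
\end{lem}

\begin{proof}
The case $n=1$ is clear. A tiling of the bottom row amounts to choosing vertical lozenges on the first line above the axis, at positions $s_i'$ with $s_i\le s_i'<s_{i+1}$ for $1\le i<n$. Such a choice always exists, which gives positivity by induction. Let $\varphi_j'$ be the functions \eqref{phi} for the weights $w_2,w_3,\dots$. By induction and multilinearity, $Z(S)$ is the determinant of order $n-1$ with entries
\[\sum_{s_i\le s<s_{i+1}}w_1(s)\varphi'_j(s)=\varphi_{j+1}(s_{i+1})-\varphi_{j+1}(s_i).\]
Since $\varphi_1=1$, this determinant equals $\det(\varphi_j(s_i))$.
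\end{proof}

\begin{lem}\label{neville}
Let $\psi_1,\dots,\psi_n$ be functions on $[N]$. Put $W_0=1$ and $W_k(s)=\det(\psi_j(s+i-1))_{i,j\le k}$, and suppose that all these numbers are positive. For the weights
\[
w_k(s)=\frac{W_{k+1}(s)\,W_{k-1}(s+1)}{W_k(s)\,W_k(s+1)}\qquad(1\le k<n),
\]
the functions $\varphi_j$ and $\psi_j/\psi_1$ span the same space, and $Z(S)=\det(\psi_j(s_i))/\prod_i\psi_1(s_i)$.
\end{lem}

\begin{proof}
For a function $\psi$, let $\psi^{[k]}(s)$ be the determinant of $\psi_1,\dots,\psi_k,\psi$ at the sites $s,\dots,s+k$, divided by $W_{k+1}(s)$. The Desnanot--Jacobi identity gives
\[\psi^{[k-1]}(s+1)-\psi^{[k-1]}(s)=w_k(s)\,\psi^{[k]}(s).\]
Start from $\psi_j^{[j-1]}=1$ and sum $j-1$ times. This shows that $\psi_j^{[0]}=\psi_j/\psi_1$ is $\varphi_j$ plus a combination of $\varphi_1,\dots,\varphi_{j-1}$. Now apply Lemma \ref{det}.
\end{proof}

\begin{rmk}\label{gauge}
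Each horizontal row of unit triangles is a path in the dual graph. Given any positive centrally symmetric weights on all three types of lozenges, we can therefore rescale at the unit triangles, symmetrically, so that all non-vertical lozenges get weight $1$. This multiplies $\M_c(U;B)$ by a factor independent of $B$, and $\M(U;B)$ by the square of that factor. It does not affect condition (a) of either theorem.
\end{rmk}

A finite family $(\eta_p)_{p\in O}$ in $\R^k$ is \emph{generic} if $|O|\ge k$ and any $k$ of its members are independent. Two families are \emph{equivalent} if $\eta'_p=c_pT\eta_p$ for an invertible linear map $T$ and nonzero scalars $c_p$. Put $\nu_k(\xi)=(1,\xi,\dots,\xi^{k-1})$. We write $[pY]$, $[pqY]$, $[AY]$ for the determinant of the vectors $\eta$ with the listed indices, and add a prime for $\eta'$.

Fix a $k$-subset $O_0\subseteq O$ and write $\eta_j=\sum_{i\in O_0}a_{ij}\eta_i$ for $j\notin O_0$. For a generic family, all minors of $(a_{ij})$ are nonzero. Two families are equivalent if their matrices agree up to rescaling rows and columns. In particular,
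\begin{equation}\label{small}
\text{any two generic families are equivalent if $k=1$ or $|O|\le k+1$.}
\end{equation}
Part (b) of the next lemma is a finite version of Steiner's construction of the rational normal curve; see \cite[Lecture 1]{Har}.

\begin{lem}\label{tests}
Let $\eta,\eta'$ be generic families in $\R^k$, indexed by $O$.
\begin{enumerate}
\item[(a)] Suppose that for all $p\ne q$ the quotient $[pY][qY]'/([qY][pY]')$ is independent of the $(k-1)$-subset $Y\subseteq O\setminus\{p,q\}$. Then $\eta$ and $\eta'$ are equivalent.
\item[(b)] Suppose that for all distinct $p,p',q,q'$ the quotient $[pqY][p'q'Y]/([pq'Y][p'qY])$ is independent of the $(k-2)$-subset $Y\subseteq O\setminus\{p,p',q,q'\}$. Then $\eta$ is equivalent to $(\nu_k(\zeta_p))_{p\in O}$ for some distinct real numbers $\zeta_p$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{small} we may assume that $(a_{ij})$ has at least two rows and two columns. Below, $i,i',i''$ are distinct elements of $O_0$, and $j,j',j''$ are distinct elements of $O\setminus O_0$.

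(a) For $Y=O_0\setminus\{i\}$ we have $[jY]/[iY]=a_{ij}$. After exchanging $i'$ for $j'$ in $Y$, this ratio becomes $a_{ij}-a_{ij'}a_{i'j}/a_{i'j'}$. The hypothesis therefore says that $a_{ij'}a_{i'j}/(a_{ij}a_{i'j'})$ is the same for both families. So the matrix $(a_{ij}/a'_{ij})$ has rank one, and the families are equivalent.

(b) Take $(p,p',q,q')=(i,i',j,j')$. For $Y=O_0\setminus\{i,i'\}$ the quotient is $a_{ij'}a_{i'j}/(a_{ij}a_{i'j'})$. Put $b_{ij}=1/a_{ij}$. Exchanging $i''$ for $j''$ in $Y$ replaces each of the four entries $a_{ij}$ by
\[
a_{ij}-\frac{a_{ij''}a_{i''j}}{a_{i''j''}}=a_{ij}\,a_{ij''}\,a_{i''j}\,d_{ij},\qquad d_{ij}=b_{ij''}b_{i''j}-b_{ij}b_{i''j''}.
\]
So the hypothesis gives $d_{ij}d_{i'j'}-d_{ij'}d_{i'j}=0$. By Sylvester's identity, the left side is $b_{i''j''}$ times the minor of $(b_{ij})$ with rows $i,i',i''$ and columns $j,j',j''$. Hence $(b_{ij})$ has rank at most two, and $b_{ij}=\det(\beta_i,\beta_j)$ for some vectors $\beta_p\in\R^2$, $p\in O$.

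The entries and the $2\times2$ minors of $(b_{ij})$ are nonzero, so no two of the $\beta_p$ are proportional. After a rotation we may write $\beta_p=\lambda_p(1,\zeta_p)$ with distinct $\zeta_p$. Then $a_{ij}=1/(\lambda_i\lambda_j(\zeta_j-\zeta_i))$. By Lagrange interpolation this is, up to rescaling rows and columns, the matrix of the family $(\nu_k(\zeta_p))$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}

Choose a basis of $V$, and let $v_s\in\R^r$ be the vector of its values at $s\in I$. For an $r$-subset $S\subseteq I$, let $Z(S)$ now include the central dent, if there is one. Then \eqref{sums} holds with $I$ and $r$ in place of $[N]$ and $n$. By Lemma \ref{det}, and a suitable scaling of the basis, we may assume that
\begin{equation}\label{minors}
\det(v_s:s\in S)=Z(S)>0\qquad\text{for $S$ listed in increasing order.}
\end{equation}
If there is a central dent, this requires changing the sign of all functions of $V$ to the left of the center. That affects neither condition (c) nor $|D(U)|$, and the same goes for Theorem \ref{root}(b). By \eqref{minors}, the family $(v_s)$ is generic: a nonzero function in $V$ has at most $r-1$ zeros.

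Let $O$ be the set of pairs, and put $a=\lceil r/2\rceil$, $b=\lfloor r/2\rfloor$. A symmetric set $X\subseteq I$ is the union of a set $Y\subseteq O$ of pairs. We let $v_X$ list its vectors pair by pair.

Both directions use one expansion. Suppose that
\begin{equation}\label{split}
v_s=\bigl(f_s\,\eta_p,\ g_s\,\eta'_p\bigr)\in\R^a\oplus\R^b\qquad(s\in p\in O).
\end{equation}
For $p=\{s<\ov s\}$ put $\delta_p=f_sg_{\ov s}-f_{\ov s}g_s$. In a determinant, the columns $v_s,v_{\ov s}$ may be replaced by $(\eta_p,0),(0,\eta'_p)$ at the cost of a factor $\delta_p$. Laplace expansion along the first $a$ rows gives
\begin{equation}\label{laplace}
\det(v_U,v_X)=\pm\prod_{p\in Y}\delta_p\sum_{\substack{A\subseteq U\\|A|=\lceil|U|/2\rceil}}\epsilon(A)\prod_{u\in A}f_u\prod_{u\in U\setminus A}g_u\cdot[AY]\,[(U\setminus A)Y]'.
\end{equation}
Inside the brackets a site stands for its pair. The sign $\epsilon(A)$ is $-1$ raised to the sum of the places of $A$ in the list $U$, and the sign in front depends only on $r$ and $|U|$.

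\subsection*{(c) implies (a) and \eqref{ratio}}
Up to a change of basis, \eqref{split} holds with $\eta_p=\nu_a(\zeta_p)$ and $\eta'_p=\nu_b(\zeta_p)$. The brackets in \eqref{laplace} are Vandermonde determinants, so
\[
[AY]\,[(U\setminus A)Y]'=\Delta_\zeta(A)\,\Delta_\zeta(U\setminus A)\cdot\Delta_\zeta(Y)^2\prod_{p\in Y,\ u\in U}(\zeta_p-\zeta_u).
\]
After the factors independent of $A$ are taken out, the sum is the Laplace expansion of $\pm D(U)$. Thus, with a constant $C\ne0$,
\begin{equation}\label{factor}
\det(v_U,v_X)=\pm C\,D(U)\,\Delta_\zeta(Y)^2\prod_{p\in Y}\Bigl(\delta_p\prod_{u\in U}(\zeta_p-\zeta_u)\Bigr).
\end{equation}
Since $\zeta_{\ov u}=\zeta_u$, a shuffle affects only the factor $D(U)$ and the sign. Taking absolute values and summing as in \eqref{sums} proves \eqref{ratio}, and hence (a). It is clear that (a) implies (b).

\subsection*{(b) implies (c)}
For $r\le2$ condition (c) always holds. If $L\le a$, then $|I|\le r+1$. By \eqref{small}, the family $(v_s)$ is then equivalent to $(\nu_r(s-\frac{N+1}2))$, and (c) holds again. So assume $r\ge3$ and $L\ge a+1$.

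Let $U\cap\ov U=\emptyset$ and $|U|\le4$. Let $X$ be symmetric and disjoint from $U$, with $|X|=r-|U|$. Placing barriers at all sites outside $U\cup\ov U\cup X$ leaves one term in the sum for $\M_c$. So by (b), $Z(U\cup X)/Z(U'\cup X)$ is independent of $X$. The number of elements of $X$ between $u$ and $\ov u$ is even. Therefore the signs needed to sort $U\cup X$ and $U'\cup X$ have a quotient independent of $X$, and
\begin{equation}\label{signed}
\det(v_U,v_X)/\det(v_{U'},v_X)\quad\text{is independent of $X$.}
\end{equation}

\medskip
\textbf{Step 1. The vectors have the form \eqref{split}.}
For an $(r-1)$-set $S$, the function $h_S(s)=\det(v_S,v_s)$ lies in $V$ and vanishes exactly on $S$. Let $E$ be a set of sites with $E\cap\ov E=\emptyset$, $|E|\le2$ and $|E|\equiv r-1\pmod 2$. Let $F_E$ be the span of the functions $h_{E\cup X}$ with $X$ symmetric and disjoint from $E$.

The restriction of $F_E$ to any pair $\{s,\ov s\}$ has dimension at most one. This is clear if the pair meets $E$. Otherwise, either $X$ contains the pair and $h_{E\cup X}$ vanishes on it, or the ratio $h_{E\cup X}(s)/h_{E\cup X}(\ov s)$ has a fixed value by \eqref{signed}.

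Choose distinct pairs $p_0,\dots,p_a$ and a site $t\in p_0$. For $1\le i\le b$, let $X_i$ be the union of the pairs $p_j$ with $1\le j\le b$ and $j\neq i$.
\begin{itemize}
\item If $r$ is even, put $h_i=h_{\{t\}\cup X_i}\in F_{\{t\}}$ and $h_i'=h_{\{\ov t\}\cup X_i}\in F_{\{\ov t\}}$.
\item If $r$ is odd, choose $t'\in p_{a}$. Put $h_i=h_{p_0\cup X_i}\in F_\emptyset$ and $h'_i=h_{\{t,t'\}\cup X_i}\in F_{\{t,t'\}}$. Also put $h_0=h_{p_1\cup\dots\cup p_b}\in F_\emptyset$.
\end{itemize}
In both cases $h_i$ and $h_i'$ are not proportional, and they have $r-2$ common zeros outside $p_i$. Hence their restrictions to $p_i$ are independent. They vanish on the other pairs among $p_1,\dots,p_b$, and $h_0\neq0$ vanishes on all of these pairs. So the $r$ functions form a basis of $V$.

Thus $V=F\oplus G$, where $F$ is spanned by the $a$ functions $h_i$ and $G$ by the $b$ functions $h'_i$. On each pair, $F$ and $G$ have restrictions of dimension at most one, while $V$ has a restriction of dimension two. Choose $f$ and $g$ so that on each pair they span the restrictions of $F$ and $G$. Then \eqref{split} holds after a change of basis, and all $\delta_p\ne0$.

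The vectors of a pair $p$ span the same plane as $(\eta_p,0)$ and $(0,\eta_p')$. The vectors of any $a$ pairs span $\R^r$, and those of any $b$ pairs are independent. Hence both $\eta$ and $\eta'$ are generic.

\medskip
\textbf{Step 2. Separating the terms of \eqref{laplace}.}
Let $P$ be a set of $m\le\min(4,r)$ pairs, with $m\equiv r\pmod2$. Let $U$ run over the $2^m$ sets that contain one site $u_p$ from each $p\in P$. These sets are shuffles of one another. By \eqref{signed}, the vector $(\det(v_U,v_X))_U$ is independent of $X$ up to a scalar. The matrix with entries $\prod_{p\in A}f(u_p)\prod_{p\in P\setminus A}g(u_p)$, indexed by $U$ and by all $A\subseteq P$, is a tensor product of invertible $2\times2$ matrices. Inverting it in \eqref{laplace}, we find that
\begin{equation}\label{key}
\text{the ratios of the numbers }[AY]\,[(P\setminus A)Y]',\quad |A|=\lceil m/2\rceil,\quad\text{are independent of }Y.
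\end{equation}
Here $Y$ runs over the $\frac{r-m}2$-subsets of $O\setminus P$, and all the brackets are nonzero.

\medskip
\textbf{Step 3. Finding $\zeta$.}
It suffices to find numbers $\zeta_p$ such that $\eta$ is equivalent to $(\nu_a(\zeta_p))$ and $\eta'$ is equivalent to $(\nu_b(\zeta_p))$. The scalars can then be absorbed into $f$ and $g$, which gives (c).

\emph{Case 1. $r$ is even.} For $m=2$, statement \eqref{key} is the hypothesis of Lemma \ref{tests}(a), so we may assume $\eta'=\eta$. For $m=4$ it then gives the hypothesis of Lemma \ref{tests}(b), which provides $\zeta$.

\emph{Case 2. $r$ is odd and $L=b+2$.} The hypothesis of Lemma \ref{tests}(b) holds for $\eta'$, because there is at most one choice of $Y$. This provides $\zeta$. The family $\eta$ has $a+1$ members, so it is equivalent to $(\nu_a(\zeta_p))$ by \eqref{small}.

\emph{Case 3. $r$ is odd and $L\ge b+3$.} Apply \eqref{key} to $P=\{p,q,e\}$. It says that
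\begin{equation}\label{three}
\frac{[qeY]\,[pY]'}{[peY]\,[qY]'}
\end{equation}
is independent of the $(b-1)$-subset $Y\subseteq O\setminus P$. Dividing the quotients \eqref{three} for two choices of $e$ gives the hypothesis of Lemma \ref{tests}(b) for $\eta$. So we may assume $\eta_p=\nu_{b+1}(\zeta_p)$.

Put $\eta''_p=\nu_b(\zeta_p)$. Then
\[\frac{[qeY]}{[peY]}=\frac{\zeta_e-\zeta_q}{\zeta_e-\zeta_p}\cdot\frac{[qY]''}{[pY]''}.\]
Hence $[pY]'[qY]''/([qY]'[pY]'')$ takes the same value on two sets $Y$ whenever some $e\neq p,q$ lies outside both. Such an $e$ exists if the two sets differ by one exchange, because $L>b+2$. Any two sets $Y$ are connected by such exchanges. By Lemma \ref{tests}(a), $\eta'$ is equivalent to $\eta''$. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{root}}

If (b) holds, then $Z(S)$ is a constant multiple of $|\Delta_z(S)\prod_{s\in S}c_s|$. The computation in the proof of Corollary \ref{newton} gives (a) and the value of the ratio.

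Now assume (a). By Theorem \ref{main}, $V=f\Pol_a(\zeta)+g\Pol_b(\zeta)$. Since $(v_s)$ is generic and $r\ge3$, different pairs have different values of $\zeta$. We first turn the square root identity into a statement about cross ratios.

Let $|U|=r-2$, and let $x<x'<\ov{x'}<\ov x$ be sites outside $U\cup\ov U$. Put barriers at all remaining sites. Write $Z_{st}=Z(U\cup\{s,t\})$, $\alpha=w_0(x)$ and $\alpha'=w_0(x')$. By \eqref{sums} and the Pl\"ucker relation $Z_{x\ov{x'}}Z_{x'\ov x}=Z_{xx'}Z_{\ov{x'}\,\ov x}+Z_{x\ov x}Z_{x'\ov{x'}}$, we have
\[
\M_c=\alpha Z_{x\ov x}+\alpha'Z_{x'\ov{x'}},\qquad \M=\M_c^2+4\alpha\alpha'Z_{xx'}Z_{\ov{x'}\,\ov x}.
\]
By (a), both $Z_{x\ov x}/Z_{x'\ov{x'}}$ and $\M/\M_c^2$ are unchanged by shuffles of $U$. Hence so is $Z_{xx'}Z_{\ov{x'}\,\ov x}/(Z_{x\ov x}Z_{x'\ov{x'}})$. In other words,
\begin{equation}\label{star}
\chi=\frac{\det(v_U,v_x,v_{x'})\det(v_U,v_{\ov x},v_{\ov{x'}})}{\det(v_U,v_x,v_{\ov x})\det(v_U,v_{x'},v_{\ov{x'}})}\quad\text{is unchanged by shuffles of $U$.}
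\end{equation}
Property \eqref{star}, taken over all $U,x,x'$, depends only on the equivalence class of $(v_s)$. It is also inherited under \emph{contraction} of a set $S$ of sites. By this we mean passing to the functions in $V$ that vanish on $S$, restricted to pairs that miss $S$. Contraction preserves genericity. Contracting a whole pair lowers both $a$ and $b$ by one, and multiplies $f$ and $g$ by the same factor.

\begin{lem}\label{rank3}
Let $v_s=(1,\zeta_s,y_s)$ be a generic family on three pairs, with $\zeta_{\ov s}=\zeta_s$. If \eqref{star} holds, then $y_s+y_{\ov s}$ is an affine function of $\zeta_s$.
\end{lem}

\begin{proof}
Write $y=\sigma+d$ with $\sigma_{\ov s}=\sigma_s$ and $d_{\ov s}=-d_s\ne0$. For $U=\{u\}$, the number $\chi$ is a cross ratio of the slopes $(y_s-y_u)/(\zeta_s-\zeta_u)$. The slopes at $x$ and $\ov x$ are $\mu\pm e$, where $\mu=(\sigma_x-y_u)/(\zeta_x-\zeta_u)$ and $e=d_x/(\zeta_x-\zeta_u)$. Define $\mu',e'$ from $x'$ in the same way. Then
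\[
\chi=\frac{(\mu'-\mu)^2-(e'-e)^2}{4ee'},\qquad
\mu'-\mu=\Bigl(\frac{\sigma_{x'}-\sigma_u}{\zeta_{x'}-\zeta_u}-\frac{\sigma_x-\sigma_u}{\zeta_x-\zeta_u}\Bigr)-d_u\Bigl(\frac1{\zeta_{x'}-\zeta_u}-\frac1{\zeta_x-\zeta_u}\Bigr).
\]
Replacing $u$ by $\ov u$ changes only the sign of $d_u$. The second parenthesis is nonzero, so \eqref{star} forces the first to vanish.
\end{proof}

\begin{lem}\label{even}
Let $k\ge2$, and let $f\Pol_k(\zeta)+fy\Pol_k(\zeta)$ be a space of dimension $2k$ on at least $k+2$ pairs, with $\zeta_{\ov s}=\zeta_s$. Suppose that its vectors are generic and satisfy \eqref{star}. Then $y$ is injective, and $\zeta=\rho(y)$ for a real rational function $\rho$ of degree two.
\end{lem}

\begin{proof}
Any two sites $s,s'$ miss some $k-1$ pairs. So \eqref{factor} gives $D(\{s,s'\})=\pm f_sf_{s'}(y_{s'}-y_s)\ne0$, and $y$ is injective.

It suffices to find $\rho$ for every choice of four pairs. Indeed, two functions of degree two that agree on three pairs agree at six points, and so they coincide. Fix four pairs and contract $k-2$ others. Up to a factor, we are left with the span of $1,\zeta,y,y\zeta$ on eight sites. For $s$ in a pair $p$, put $\lambda_s=\prod_{q\ne p}(\zeta_p-\zeta_q)^{-1}$, the product being over the other three pairs. Then $\sum_s\lambda_s\zeta_s^j=0$ for $j=0,1,2$.

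Contract one more site $t$ and divide by $y-y_t$. This gives the span of $1$, $\zeta$ and $(\zeta-\zeta_t)/(y-y_t)$ on the other three pairs. The conclusion of Lemma \ref{rank3} is the vanishing of a second divided difference, which reads
\begin{equation}\label{residue}
\sum_{s\ne t}\lambda_s\frac{(\zeta_s-\zeta_t)^2}{y_t-y_s}=0\qquad\text{for each of the eight sites $t$.}
\end{equation}
We encode these equations as one does in the classical Gaudin model. Put $R_j(\xi)=\sum_s\lambda_s\zeta_s^j/(\xi-y_s)$. The function
\[
R_0R_2-R_1^2=\frac12\sum_{s,t}\frac{\lambda_s\lambda_t(\zeta_s-\zeta_t)^2}{(\xi-y_s)(\xi-y_t)}
\]
has at most simple poles and vanishes at infinity. Its residues are zero by \eqref{residue}. Hence $R_0R_2=R_1^2$.

Let $Q=\prod_s(\xi-y_s)$. The polynomials $QR_0,QR_1,QR_2$ have degree at most six. Write $\rho=R_1/R_0=A_1/A_0$ in lowest terms. Then $QR_j=hA_0^{2-j}A_1^j$ for a polynomial $h$. Evaluating at $y_s$ gives
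\begin{equation}\label{value}
h(y_s)A_0(y_s)^2=\lambda_sQ'(y_s)\ne0,\qquad \rho(y_s)=\zeta_s.
\end{equation}
So $\rho$ is nonconstant and takes a value twice, and its degree is two or three.

Suppose that the degree is three. Then $h$ is constant. For each pair $p$ write $G_p=A_1-\zeta_pA_0=\ell_p\prod_{s\in p}(\xi-y_s)$, where $\deg\ell_p\le1$. Let
\[J=A_0A_1'-A_0'A_1=A_0G_p'-A_0'G_p,\]
a polynomial of degree at most four. For $s\in p$ we have $\prod_{q\ne p}G_q(y_s)=A_0(y_s)^3/\lambda_s$. Differentiate the identity $\prod_pG_p=Q\prod_p\ell_p$ at $y_s$ and use \eqref{value}. This shows that $J=h\prod_p\ell_p$ at all eight points $y_s$, and hence identically. In particular,
\begin{equation}\label{wronski}
h\prod_pG_p=QJ.
\end{equation}

At most one $G_p$ has degree less than three, so some $\ell_p$ has a root $\xi_0$. There $G_p=J=0$, and $A_0\ne0$ because $A_0$ and $A_1$ are coprime. Thus $G_p'(\xi_0)=0$. It follows that $\xi_0=y_s$ for some $s\in p$, and that $G_p=\beta(\xi-y_s)^2+\cdots$ with $\beta\ne0$. Then $J=2\beta A_0(y_s)(\xi-y_s)+\cdots$. Comparing the coefficients of $(\xi-y_s)^2$ in \eqref{wronski} gives $hA_0(y_s)^2=2\lambda_sQ'(y_s)$. This contradicts \eqref{value}, so $\rho$ has degree two.
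\end{proof}

We now show that $V=c\Pol_r(z)$ for an injective function $z$ such that $\zeta$ is a real rational function of $z$ of degree two.

\medskip
\textbf{Case 1. $r=2k$.} Here $k\ge2$ and $L\ge k+2$. After adding a suitable multiple of $g$ to $f$, we may assume that $f$ has no zero. Put $z=g/f$. By Lemma \ref{even}, $\zeta=A_1(z)/A_0(z)$ with polynomials of degree at most two. Hence $V\subseteq fA_0(z)^{1-k}\Pol_{2k}(z)$, and equality holds by dimension.

\medskip
\textbf{Case 2. $r=2k+1$.} Here $k\ge2$ and $L\ge k+3$. By \eqref{factor}, $D(S)\ne0$ whenever $|S|$ is $1$ or $3$. So $f$ has no zero, and with $y=g/f$ no three of the points $(\zeta_s,y_s)$ are collinear.

Contracting $k-1$ pairs and applying Lemma \ref{rank3} shows that $y_s+y_{\ov s}$ is affine in $\zeta_s$ on any three pairs, and hence on all pairs. Subtracting an affine function of $\zeta$ from $y$ does not change $V$. So we may assume $y_{\ov s}=-y_s\ne0$.

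Contract a single site $t$. On the other $L-1$ pairs we obtain
\[f\cdot(\zeta-\zeta_t)\bigl(\Pol_k(\zeta)+m\Pol_k(\zeta)\bigr),\qquad m=\frac{y-y_t}{\zeta-\zeta_t}.\]
By Lemma \ref{even}, there are affine functions $\alpha,\beta,\gamma$ such that $m_s$ and $m_{\ov s}$ are the two distinct roots of the nonzero polynomial $\alpha(\zeta_s)\xi^2+\beta(\zeta_s)\xi+\gamma(\zeta_s)$. Thus $\alpha(\zeta_s)\neq0$, and the sum and product of the roots give
\[
\frac{\beta(\zeta_s)}{\alpha(\zeta_s)}=\frac{2y_t}{\zeta_s-\zeta_t},\qquad \frac{\gamma(\zeta_s)}{\alpha(\zeta_s)}=\frac{y_t^2-y_s^2}{(\zeta_s-\zeta_t)^2}.
\]
The relation $(\zeta-\zeta_t)\beta(\zeta)=2y_t\alpha(\zeta)$ holds for at least three values of $\zeta$, and hence identically. So $\beta$ is a nonzero constant, and
\[y_s^2=y_t^2-2y_t(\zeta_s-\zeta_t)\gamma(\zeta_s)/\beta.\]
This equation also holds for $s=t$ and $s=\ov t$.

Thus all the points $(\zeta_s,y_s)$ lie on a conic. It is nonsingular, since there are more than four points and no three are collinear. Projecting from another real point of the conic gives a parametrization $\zeta=A_1(z)/A_0(z)$, $y=A_2(z)/A_0(z)$ by real polynomials of degree at most two. We choose the parameter so that all $z_s$ are finite. The function $A_1/A_0$ is nonconstant and takes a value twice, so it has degree two. Finally $V\subseteq fA_0(z)^{-k}\Pol_{2k+1}(z)$, and equality holds by dimension.

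\medskip
It remains to make $z$ odd. In both cases, the real M\"obius involution $\iota$ that exchanges the two points in each fiber of $z\mapsto\zeta$ satisfies $\iota(z_s)=z_{\ov s}$. For $U,x,x'$ as at the start of this section, \eqref{minors} gives
\[
\frac{(z_{x'}-z_x)(z_{\ov x}-z_{\ov{x'}})}{(z_{\ov{x'}}-z_x)(z_{\ov x}-z_{x'})}=\frac{Z_{xx'}Z_{\ov{x'}\,\ov x}}{Z_{x\ov{x'}}Z_{x'\ov x}}>0.
\]
So the orbits $\{z_x,z_{\ov x}\}$ and $\{z_{x'},z_{\ov{x'}}\}$ do not separate each other on the real projective line. For an involution without real fixed points, any two orbits do separate each other. Hence $\iota$ has two real fixed points, and neither is among the $z_s$. A real M\"obius change of $z$ moves them to $0$ and $\infty$, and it only multiplies $\Pol_r(z)$ by a function. Afterwards $z_{\ov s}=-z_s$, which proves (b). \qed

\begin{rmk}
Sections 4 and 5 use the tilings only through \eqref{sums} and \eqref{minors}. Consider any positively weighted bipartite graph in a disc whose boundary vertices all have one color. Let $Z(S)$ be the weighted number of matchings that cover all inner vertices and exactly the boundary vertices in $S$. These numbers are the maximal minors of a real matrix; see the weighted form of \cite[Theorem 3]{Spe}. If they are all positive, then Theorems \ref{main} and \ref{root} hold for the sums \eqref{sums}, with the row space of that matrix in place of the span of the $\varphi_j$.
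\end{rmk}

\begin{thebibliography}{99}

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, Fock's dimer model on the Aztec diamond, \texttt{arXiv:2405.20284}.

\bibitem{Byun} S. H. Byun, A short proof of two shuffling theorems for tilings and a weighted generalization, \texttt{arXiv:1906.04533}.

\bibitem{BL} S. H. Byun and T. Lai, Lozenge tilings of hexagons with intrusions II: Shuffling phenomenon, \texttt{arXiv:2604.04163}.

\bibitem{Ciu} M. Ciucu, Centrally symmetric tilings of fern-cored hexagons, \texttt{arXiv:1906.02951}.

\bibitem{CLP} H. Cohn, M. Larsen, and J. Propp, The shape of a typical boxed plane partition, \emph{New York J. Math.}, \textbf{4} (1998), 137--165.

\bibitem{Fock} V. V. Fock, Inverse spectral problem for GK integrable system, \texttt{arXiv:1503.00289}.

\bibitem{Ful} M. Fulmek, A simple explanation for the ``shuffling phenomenon'' for lozenge tilings of dented hexagons, \texttt{arXiv:1912.00236}.

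\bibitem{GP} M. Gasca and J. M. Pe\~na, Total positivity and Neville elimination, \emph{Linear Algebra Appl.}, \textbf{165} (1992), 25--44.

\bibitem{Har} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{Lai} T. Lai, A shuffling theorem for centrally symmetric tilings, \texttt{arXiv:1906.03759}.

\bibitem{Snow} T. Lai, Snowflake $q$-flipping, \texttt{arXiv:2611.11406}.

\bibitem{LR} T. Lai and R. Rohatgi, A shuffling theorem for lozenge tilings of doubly-dented hexagons, \texttt{arXiv:1905.08311}.

\bibitem{Mac} P. A. MacMahon, \emph{Combinatory Analysis}, Vol. 2, Cambridge University Press, 1916.

\bibitem{MPP} A. H. Morales, I. Pak, and G. Panova, Hook formulas for skew shapes III. Multivariate and product formulas, \texttt{arXiv:1707.00931}.

\bibitem{Spe} D. E. Speyer, Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian, \texttt{arXiv:1510.03501}.

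\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
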